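\documentclass[10pt]{article}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[equation]{Example}
\newtheorem{asm}[equation]{Assumption}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{\bf A sharp central limit theorem for power variations\\ of ambit fields driven by white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the weight functions for which the lattice power variations of a two-parameter ambit field satisfy a stable central limit theorem with a volatility-modulated Brownian sheet as the limit. The criterion covers every power, with or without thinning, and the volatility need only be continuous. It remains valid when the volatility depends on the driving noise, provided that the power is two or the volatility is smooth. For any other power, H\"older continuity of all orders below one is not enough. For a singular weight function on a causality cone, we locate the exact threshold and identify the non-local Gaussian limit beyond it.
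\end{abstract}

\section{Introduction}

\subsection{Power variations and volatility}

Ambit fields were proposed by Barndorff-Nielsen and Schmiegel \cite{BS} as models for turbulence and other phenomena whose variability changes in space and time. With one space variable and Gaussian noise, the model reads
\begin{equation}\label{eq:Y}
Y_x=\int g(x-u)\,\sigma_u\,W(\ud u),\qquad x\in[0,1]^2 .
\end{equation}
Here $W$ is a white noise, $g$ a deterministic weight function and $\sigma$ a positive volatility field. The volatility is measured by summing the $p$-th absolute powers of the rectangular increments of $Y$ over a lattice of mesh $1/n$.

Pakkanen \cite{P} proved a law of large numbers and a stable central limit theorem for these sums. His central limit theorem concerns \emph{thinned} power variations, which keep only every $k_n$-th increment in each direction. It requires $k_n\to\infty$ so fast that the correlations of the retained increments become negligible, and it takes $\sigma$ independent of $W$. Section 2.6.3 of \cite{P} poses the problem of removing both restrictions, and anticipates that the unthinned theorem will need a smoothness condition on $\sigma$.

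Our main result, Theorem \ref{thm:main}, gives a necessary and sufficient condition on $g$ and $(k_n)$ for the central limit theorem, with $k_n=1$ allowed and $\sigma$ merely continuous. The condition asks that the kernel of an increment concentrate at a point with respect to a norm built from its lattice autocorrelations and, unless $p=2$, also in $L^2$. Theorems \ref{thm:dep} and \ref{thm:ito} extend the result to volatility that depends on $W$. Proposition \ref{prop:counter} shows that such an extension needs regularity of $\sigma$ whenever $p\ne2$. Finally, we settle the two singular examples of \cite{P} for all of their exponents and all thinning sequences.

\subsection{Related literature}

To our knowledge, \cite{P} is still the strongest central limit theorem for lattice power variations of \eqref{eq:Y} with a general weight function; see the survey \cite{BV}. In one parameter, unthinned variations are treated in \cite{BCP,CHPP} under regular variation of the kernel and H\"older conditions on $\sigma$. Chong \cite{C} allows dependent volatility in the stochastic heat equation, observed in time at fixed sites. R\'eveillac \cite{R} studies quadratic variations of two-parameter diffusions, and first-order limits for infinitely divisible fields appear in \cite{BPP}. For constant volatility, Pakkanen and R\'eveillac \cite{PR} give functional limit theorems for the fractional Brownian sheet. Gaussian limits under long-range dependence, which we meet for the cone, occur there and in \cite{LMNP}.

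Several of our tools are borrowed. As in \cite{P}, normality comes from the theorems of Nualart and Peccati \cite{NP} and Peccati and Tudor \cite{PT}. Matrix norm criteria for Gaussian quadratic variations can be found in Viitasaari \cite{V}. The use of Meyer's inequalities for tightness is due to Nourdin and Nualart \cite{NN}, and we take the constants from Arcozzi \cite{Ar}. Formula \eqref{eq:alos} is a version of the decomposition of Al\`os \cite{Al} from option pricing.

\section{Definitions and main results}

\subsection{Notation}

The second coordinate of $u=(u_1,u_2)$ is time. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^2)$, $|\cdot|$ for Euclidean norms, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Schatten norms are denoted by $\|\cdot\|_{S^q}$, so $S^2$ is the Hilbert--Schmidt norm and $\|T\|_{S^4}^2=\|T^*T\|_{S^2}$. Constants implied by $\lesssim$ and $\asymp$ never depend on $n$.

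Fix $p>0$. For jointly Gaussian standard variables $N,N'$ with correlation $x$, put $m_p=\E|N|^p$ and $\gamma_p(x)=\mathbf{Cov}[|N|^p,|N'|^p]$. Expand $|x|^p-m_p=\sum_l b_lH_l(x)$ in monic Hermite polynomials. Only even $l\ge2$ occur and $b_2=pm_p/2$, so
\begin{equation}\label{eq:gamma}
\gamma_p(x)=\sum_l l!\,b_l^2x^l\asymp x^2,\qquad |x|\le1 .
\end{equation}

\subsection{The ambit field and its power variation}

Let $(\F_t)_{t\in[-1,1]}$ be a filtration on $(\Omega,\F,\mathbf P)$ satisfying the usual conditions, and let $W$ be an $(\F_t)$-white noise on $[-1,1]^2$. The function $g\in L^2(\R^2)\setminus\{0\}$ vanishes outside $[0,1]^2$. A \emph{volatility field} is a continuous, strictly positive random field $\sigma$ on $[-1,1]^2$. If it is \emph{adapted}, that is, $\sigma_u$ is $\F_{u_2}$-measurable, then \eqref{eq:Y} is an It\^o--Walsh integral. If it is independent of $W$, then \eqref{eq:Y} is a conditional Wiener integral.

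Let $k_n\ge1$ be integers with $\eps_n=k_n/n\to0$. As in \cite{P}, set
\[
h_n(s,t)=g(s,t)-g(s-\tfrac1n,t)-g(s,t-\tfrac1n)+g(s-\tfrac1n,t-\tfrac1n),\qquad c_n=\|h_n\|^2 .
\]
Put $\bar h_n=c_n^{-1/2}h_n$. The \emph{concentration measure} is $\pi_n(\ud z)=\bar h_n(z)^2\ud z$. For $i\in\Lambda=\{1,\dots,\lfloor1/\eps_n\rfloor\}^2$ let
\[
e_i=\bar h_n(\eps_ni-\cdot),\qquad X_i=\int e_i\sigma\,\ud W,\qquad v_i=\|e_i\sigma\|^2,\qquad \zeta_i=|X_i|^p-m_pv_i^{p/2}.
\]
Then $c_n^{1/2}X_i$ is the increment of $Y$ over the square of side $1/n$ with upper right corner $\eps_ni$. The power variation is
\[
V^{(n)}_{(s,t)}=c_n^{p/2}\sum_{\eps_ni\in(0,s]\times(0,t]}|X_i|^p .
\]
Write $r_n(k)=\langle\bar h_n,\bar h_n(\cdot+\eps_nk)\rangle$ for $k\in\Z^2$, and define
\begin{equation}\label{eq:Z}
\omega_n^2=\sum_{k\in\Z^2}\gamma_p(r_n(k)),\qquad
Z^{(n)}_{(s,t)}=\frac{\eps_n}{\omega_n}\sum_{\eps_ni\in(0,s]\times(0,t]}\zeta_i .
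\end{equation}
For independent $\sigma$, we have $Z^{(n)}=\eps_n\omega_n^{-1}c_n^{-p/2}(V^{(n)}-\E[V^{(n)}|\sigma])$, so the centering is that of \cite{P}. The increment of $Z^{(n)}$ over a half-open rectangle $A$ is written $Z^{(n)}(A)$.

Fix $z_0=(s_0,t_0)\in[0,1]^2$. With a white noise $W^\perp$ independent of $\F$, put
\[
\Xi_{(s,t)}=\int_{[0,s]\times[0,t]-z_0}\sigma_u^p\,W^\perp(\ud u).
\]
We equip $D([0,1]^2)$ with the uniform topology, and study the statement
\begin{equation}\label{eq:clt}
Z^{(n)}\longrightarrow\Xi\qquad\text{$\F$-stably in law in }D([0,1]^2).
\end{equation}

\subsection{Limit theorems}

For compactly supported $f\in L^2(\R^2)$ define the \emph{lattice norm}
\[
[f]_n=\Big(\sum_{k\in\Z^2}\langle f,f(\cdot+\eps_nk)\rangle^2\Big)^{1/4}.
\]
Below, $(s-s_0)h_n$ denotes the function $(s,t)\mapsto(s-s_0)h_n(s,t)$.

\begin{asm}\label{asm:main}\leavevmode
\begin{enumerate}[label=(\roman*)]
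\item $[(s-s_0)h_n]_n+[(t-t_0)h_n]_n=o([h_n]_n)$.
\item If $p\ne2$, then $\pi_n\to\delta_{z_0}$ weakly.
\end{enumerate}
\end{asm}

\begin{thm}[Central limit theorem]\label{thm:main}
For any $g$, $(k_n)$ and $p>0$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Assumption \ref{asm:main} holds.
\item The convergence \eqref{eq:clt} holds for every volatility field independent of $W$.
\item There are constants $\lambda_n>0$ such that, for every non-random volatility field, the finite-dimensional distributions of $\lambda_nZ^{(n)}$ converge to those of $\Xi$.
\end{enumerate}
\end{thm}

\begin{cor}[Simple criteria]\label{cor}
Assumption \ref{asm:main} holds for all $p>0$ in each of the following cases.
\begin{enumerate}[label=(\arabic*)]
\item $\int|z-z_0|^2\pi_n(\ud z)=o(\eps_n)$.
\item $\pi_n(\R^2\setminus E_n)=o(\eps_n)$ for Borel sets $E_n\subset z_0+[-\eps_n,\eps_n]^2$ whose translates by $\eps_n\Z^2$ are disjoint up to null sets. Then $\omega_n^2\to m_{2p}-m_p^2$.
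\item $\pi_n\to\delta_{z_0}$ weakly and $r_n\to r$ in $\ell^2(\Z^2)$. Then $\omega_n^2\to\sum_k\gamma_p(r(k))$.
\end{enumerate}
\end{cor}

The central limit theorem of \cite{P} is contained in case (2); it assumes $\pi_n(\R^2\setminus E_n)=o(\eps_n^2)$. We next drop the independence of $\sigma$ and $W$, with no further condition on $g$.

\begin{thm}[Dependent volatility]\label{thm:dep}
Let Assumption \ref{asm:main} hold and let $\sigma$ be an adapted volatility field. Then \eqref{eq:clt} holds if either
\begin{enumerate}[label=(\arabic*)]
\item $p=2$, or
\item the realizations of $\sigma$ are of class $C^m$ for an integer $m>(8+p)/(p\wedge1)$.
\end{enumerate}
\end{thm}

Under short memory, much rougher volatility is allowed for every $p$. Put
\[
\tilde h_n(s,t)=|\bar h_n(s,t)|\;\pi_n(\R\times[0,t])^{-(1-p)_+/2},
\]
with the value zero where the measure vanishes. For $p\ge1$ this is just $|\bar h_n|$.

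\begin{asm}\label{asm:short}
We have $k_n=1$, $t_0=0$ and
\[
\sup_n\Big(n\int|z-z_0|\,\pi_n(\ud z)+\sum_{k\in\Z^2}\langle\tilde h_n,\tilde h_n(\cdot+k/n)\rangle\Big)<\infty .
\]
\end{asm}

Call a family of random variables \emph{tame} if it is relatively compact in $L^q(\Omega)$ for every $q<\infty$.

\begin{asm}\label{asm:vol}
We have $\sigma_u^2=\phi_{u_2}(u)$, where
\[
\phi_t(u)=\phi_{-1}(u)+\int_{-1}^t\beta(u,\tau)\,\ud\tau+\int_{\{y_2\le t\}}\kappa(u,y)\,W(\ud y)>0 .
\]
All terms are jointly measurable and $\phi_{-1}(u)$ is $\F_{-1}$-measurable. The integrands $\beta(u,\cdot)$ and $\kappa(u,\cdot)$ are predictable and vanish after time $u_2$. The family of all values of $\phi$, $1/\phi$, $\beta$ and $\kappa$ is tame.
\end{asm}

\begin{exm}
If $\partial_t\sigma$ is continuous and the suprema of $\sigma$, $1/\sigma$ and $|\partial_t\sigma|$ have all moments, take $\phi_t(u)=\sigma^2_{(u_1,t\wedge u_2)}$. The assumption also covers continuous exponential ambit fields $\sigma_u=\exp\int g_1(u-y)W(\ud y)$ driven by the same noise, with $g_1$ bounded and zero at negative times. Here $\phi_t(u)=\exp\big(2\int_{\{y_2\le t\}}g_1(u-y)W(\ud y)\big)$, and $\beta,\kappa$ are bounded deterministic multiples of $\phi$. In both cases tameness follows from $L^q$-continuity on a compact parameter set.
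\end{exm}

\begin{thm}[Volatility of It\^o type]\label{thm:ito}
Under Assumptions \ref{asm:short} and \ref{asm:vol}, the convergence \eqref{eq:clt} holds.
\end{thm}

\begin{prop}[Regularity is needed]\label{prop:counter}
Let $p\neq2$, $k_n=1$ and $g(s,t)=(1-s)(1-t)$ on $[0,1]^2$. Assumptions \ref{asm:main} and \ref{asm:short} hold with $z_0=0$. Nevertheless, there is an adapted volatility field with $1/2\le\sigma^2\le3/2$, H\"older continuous of every order below one, for which $(Z^{(n)}_{(1,1)})_n$ is not tight.
\end{prop}

\subsection{Weight functions}

The following two families are taken from \cite{P}. Let $\ell\in C^1(0,1)$ have a bounded derivative, with $\ell(0+)\ne0$ and $\ell(1-)=0$. Put $f(t)=t^{-\alpha}\ell(t)\one_{(0,1)}(t)$. For a function $g_0$ whose rectangular increment $h_0$ with unit steps lies in $L^2$, write $r^{g_0}(k)=\langle h_0,h_0(\cdot+k)\rangle/\|h_0\|^2$.

\begin{prop}[Weight function with a singularity]\label{prop:sing}
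Let $g(s,t)=f(s\vee t)$ on $(0,1)^2$, with $\alpha\in(0,1)$. Then Assumption \ref{asm:main} holds with $z_0=0$ for every $p$ and $(k_n)$. If $k_n=1$, then Assumption \ref{asm:short} holds and $r_n\to r^{g_0}$ in $\ell^2$, where $g_0=(s\vee t)^{-\alpha}\one_{\{s,t>0\}}$.
\end{prop}

\begin{prop}[Causality cone]\label{prop:cone}
Let $g(s,t)=f(t)\one_{\{|s-1/2|<t/2\}}$, with $\alpha\in(1/2,1)$, and let $z_0=(1/2,0)$.
\begin{enumerate}[label=(\arabic*)]
\item Assumption \ref{asm:main} holds if and only if $\alpha\ge3/4$ or $\eps_nn^{4\alpha-2}\to\infty$.
\item If $k_n=1$ and $\alpha>3/4$, then $r_n\to r^{g_0}$ in $\ell^2$, where $g_0=t^{-\alpha}\one_{\{|s|<t/2\}}$. If $k_n=1$ and $\alpha=3/4$, then $\omega_n^2\asymp\log n$.
\item Let $k_n=1$ and $\alpha<3/4$, and let $\sigma$ be independent of $W$. Then $n^{-1/2}c_n^{1-p/2}(V^{(n)}-\E[V^{(n)}|\sigma])$ converges stably in $D([0,1]^2)$ to a conditionally centered Gaussian field. Its increments over rectangles $A$ and $B$ have conditional covariance
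\[
\frac{3p^2m_p^2}{8}\sum_{\mathbf e=(\pm\frac12,1)}\int_{A-z_0}\int_\R\one_{B-z_0}(x+\tau\mathbf e)\,(\sigma_x\sigma_{x+\tau\mathbf e})^{p-2}K_{\mathbf e}(x,\tau)^2\,\ud\tau\,\ud x,
\]
where $K_{\mathbf e}(x,\tau)=\int_0^1f(t)f(t+\tau)\sigma^2_{x-t\mathbf e}\,\ud t$.
\end{enumerate}
\end{prop}

For comparison, when $\eps_n\asymp n^{-\theta}$, the results of \cite{P} require $\theta<3/5$ at best for the first family, and $\theta<(2\alpha-1)/(2\alpha+1)$ for the second.

\subsection{Some comments on the results}

Theorem \ref{thm:dep} and Proposition \ref{prop:counter} show that Theorem \ref{thm:main} extends to all adapted volatility fields exactly when $p=2$. For $p\ne2$ and short memory, one continuous time derivative suffices, subject to moment bounds, and no H\"older exponent below one does. Without short memory we do not know the optimal smoothness; the order in Theorem \ref{thm:dep}(2) is not claimed to be sharp. As in \cite{P}, we center at a discretized functional of $\sigma$. Section 2.6.2 of that paper shows that centering at the integrated volatility leaves a bias even for constant $\sigma$.

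\section{Central limit theorem}\label{sec:clt}

In this section $\sigma$ is non-random unless stated otherwise, and we often omit the index $n$. Put $M=\lfloor1/\eps\rfloor$ and $\rho=[\bar h]^2=\|r\|_{\ell^2}\ge1$. By \eqref{eq:gamma}, $\omega\asymp\rho$.

\subsection{The lattice norm and covariance operators}

For $f\in L^2$ supported in $[0,1+1/n]^2$, let $T_f:\R^\Lambda\to L^2([-1,1]^2)$ be the operator with columns $f(\eps i-\cdot)$.

\begin{lem}[Lattice norm]\label{lem:norm}
The functional $[\cdot]$ is a norm, and for $f,f'$ as above
\begin{gather}
\sum_k\langle f(\cdot+\eps k),f'\rangle^2\le[f]^2[f']^2,\label{eq:cs}\\
\tfrac19M[f]^2\le\|T_f\|_{S^4}^2\le M[f]^2.\label{eq:toep}
\end{gather}
\end{lem}

\begin{proof}
Consider the Zak transform $\check f(\theta)=\sum_kf(\cdot+\eps k)e^{\mathrm ik\cdot\theta}\in L^2([0,\eps)^2)$, with $\theta$ in the torus equipped with normalized measure. The numbers $\langle f(\cdot+\eps k),f'\rangle$ are the Fourier coefficients of $\langle\check f(\theta),\check f'(\theta)\rangle$. Hence $[f]$ is the $L^4$-norm of $\theta\mapsto\|\check f(\theta)\|$, which gives the norm property and \eqref{eq:cs}.

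Let $\Phi=\|\check f\|^2\ge0$, with Fourier coefficients $a(k)$. Since $(M+1)\eps\ge1+1/n$, the function $\Phi$ is a trigonometric polynomial of degree at most $M$ in each variable. We have
\[
\|T_f\|_{S^4}^4=\sum_k(M-|k_1|)_+(M-|k_2|)_+\,a(k)^2 ,
\]
which gives the upper bound. The same sum is at least $M^2\int(\Phi*K_M^{\otimes2})^2$, where $K_M(x)=\sin^2(Mx/2)/(M\sin^2(x/2))$ is the Fej\'er kernel. The kernel $2K_{2M}-K_M$ reproduces polynomials of degree at most $M$. Its absolute value is at most $3K_M$, because $K_{2M}\le2K_M$. Thus $\Phi\le9\,\Phi*K_M^{\otimes2}$, and the lower bound follows.
\end{proof}

Write $T=T_{\bar h}$ and $R=T^*T=(r(i-j))_{i,j}$. The covariance matrix of $(X_i)$ is $C=(\sigma T)^*(\sigma T)$, and we denote the correlation matrix by $P$. Lemma \ref{lem:norm} and the boundedness of $\sigma$ and $1/\sigma$ give
\begin{equation}\label{eq:comp}
\|R\|_{S^2}\asymp M\rho\asymp\omega/\eps,\qquad \|P\|_{S^2}\lesssim\|R\|_{S^2},\qquad\|P\|_\op\lesssim\|R\|_\op .
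\end{equation}
Moreover,
\begin{equation}\label{eq:cov}
\E[Z^{(n)}(A)Z^{(n)}(B)]=\frac{\eps^2}{\omega^2}\sum_{\eps i\in A,\ \eps j\in B}(v_iv_j)^{p/2}\gamma_p(P_{ij}).
\end{equation}
For $w\in\R^\Lambda$ we shall also use the bound
\begin{equation}\label{eq:schur}
\Big\|\sum_iw_i\,e_i\otimes e_i\Big\|^2=\sum_{i,j}w_iw_jr(i-j)^2\le\rho^2|w|^2 .
\end{equation}

\subsection{Moment bounds and Gaussian approximation}

\begin{lem}[Moments]\label{lem:mom}
Let $\sigma,\sigma'$ be non-random with values in $[1/K,K]$, and let $\zeta_i,\zeta_i'$ be the corresponding summands. For $q\ge2$ and $w\in\R^\Lambda$,
\[
\Big\|\sum_iw_i\zeta_i\Big\|_q\lesssim q^{4+p/2}\rho|w|,\qquad
\Big\|\sum_iw_i(\zeta_i-\zeta_i')\Big\|_q\lesssim q^{4+p/2}\|\sigma-\sigma'\|_\infty^{p\wedge1}\rho|w|,
\]
with constants depending only on $p$ and $K$.
\end{lem}

\begin{proof}
Only finitely many Gaussian coordinates are involved. Let $\mathcal L$ be the Ornstein--Uhlenbeck operator and $\Rz=\nabla(-\mathcal L)^{-1/2}$. By \cite[Corollary 2.4]{Ar}, in any dimension and for centered $U$,
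\[
\|\Rz U\|_q\le2(q^*-1)\|U\|_q,\qquad 1<q<\infty,\quad q^*=\max(q,q/(q-1)).
\]
As $\Rz$ is an $L^2$-isometry on centered variables, duality gives $\|U\|_q\le2q\|\Rz U\|_q$ for $q\ge2$. This inequality extends to vector-valued $U$: apply it to $U\cdot\mathbf n$ for an independent standard Gaussian vector $\mathbf n$, and use $\E|A\mathbf n|^q\le m_q\|A\|_{S^2}^q$. Consequently,
\begin{equation}\label{eq:riesz}
\|U\|_q\le4q^2\|\Rz^2U\|_q
\end{equation}
for centered even functionals $U$. If such a $U$ depends on only two Gaussian coordinates, then arguing componentwise also gives $\|\Rz^2U\|_q\lesssim q^2\|U\|_q$.

Let $\delta=\|\sigma-\sigma'\|_\infty$. Gaussian moment bounds give $\|\zeta_i\|_q\lesssim q^{p/2}$ and $\|\zeta_i-\zeta_i'\|_q\lesssim q^{p/2}\delta^{p\wedge1}$. Since $\zeta_i$ is a function of $X_i$, we have $\Rz^2\zeta_i=\psi_i\,(\sigma e_i)^{\otimes2}$ with a scalar random variable $\psi_i$, and likewise for $\zeta_i'$. The two-coordinate bound yields
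\[
\|\psi_i\|_q+\|\psi_i'\|_q\lesssim q^{2+p/2},\qquad\|\psi_i-\psi_i'\|_q\lesssim q^{2+p/2}\delta^{p\wedge1}.
\]
Now $\Rz^2\sum_i w_i\zeta_i=\sigma^{\otimes2}\sum_i w_i\psi_ie_i^{\otimes2}$ and
\[
\Rz^2\sum_iw_i(\zeta_i-\zeta_i')=\sigma^{\otimes2}\sum_iw_i(\psi_i-\psi_i')e_i^{\otimes2}+(\sigma^{\otimes2}-\sigma'^{\otimes2})\sum_iw_i\psi_i'e_i^{\otimes2}.
\]
Apply \eqref{eq:schur} pathwise, then Minkowski's inequality and \eqref{eq:riesz}.
\end{proof}

\begin{lem}[Tightness]\label{lem:tight}
Let $Z^{(n)}$ be formed as in \eqref{eq:Z} from any random variables $\zeta_i$ such that $\|\sum_i w_i\zeta_i\|_q\le A\rho|w|$ for all $w$, where $q\ge8$. Then $\|\sup|Z^{(n)}|\|_q\lesssim A$, uniformly in $q$. If $A$ and $q$ do not depend on $n$, then $(Z^{(n)})$ is tight with continuous limit points.
\end{lem}

\begin{proof}
Interpolate by giving $\zeta_i$ the weight $w_i(z)$, the proportion of $\eps i-[0,\eps)^2$ covered by $[0,z_1]\times[0,z_2]$. As $|w(z)-w(z')|^2\le2\eps^{-2}|z-z'|$, the interpolated field satisfies $\|\tilde Z_z-\tilde Z_{z'}\|_q\lesssim A|z-z'|^{1/2}$. Its largest increment between neighbors in the dyadic grid of order $j$ therefore has $L^q$-norm $\lesssim A2^{2j/q-j/2}\le A2^{-j/4}$. Summing over $j$ bounds its supremum and its modulus of continuity. Finally, $Z^{(n)}_z$ is the value of $\tilde Z$ at a point within $2\eps$ of $z$.
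\end{proof}

\begin{lem}[Gaussian approximation]\label{lem:gauss}
Suppose that $\|R\|_\op=o(\|R\|_{S^2})$, that $(\lambda_n)$ is bounded, and that the covariance function of $\lambda_nZ^{(n)}$ converges pointwise. Then $\lambda_nZ^{(n)}$ converges $\F$-stably in $D([0,1]^2)$ to a centered Gaussian field with the limiting covariance, independent of $\F$.
\end{lem}

\begin{proof}
By \cite{NP,PT}, vectors of multiple Wiener integrals of fixed orders with convergent covariance matrices are asymptotically Gaussian if each kernel $F$, of order $l$, satisfies $\|F\otimes_jF\|\to0$ for $1\le j<l$.

The $l$-th chaos component of $Z^{(n)}_z$ has kernel $F=\sum_id_i(\sigma e_i/\sqrt{v_i})^{\otimes l}$ with $\max|d_i|\lesssim\|R\|_{S^2}^{-1}$. Let $D=\mathrm{diag}(d_i)$, and let $P^{\circ j}$ be the entrywise power. Entrywise multiplication by a correlation matrix increases neither the operator norm nor the $S^2$-norm. Hence
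\[
\|F\otimes_jF\|^2=\mathrm{tr}\big((DP^{\circ j}DP^{\circ(l-j)})^2\big)\le\|D\|_\op^4\|P\|_\op^2\|P\|_{S^2}^2\to0
\]
by \eqref{eq:comp}. The components of orders above $L$ have total variance $\lesssim\sum_{l>L}l!\,b_l^2$, uniformly in $n$.

Pass to subsequences along which the covariances converge in each chaos. We find that the finite-dimensional distributions converge, jointly with any finite set of first-order Wiener integrals, and that the limit is independent of those integrals. This is $\sigma(W)$-stable convergence. It is $\F$-stable because $Z^{(n)}$ is $\sigma(W)$-measurable. Tightness follows from Lemmas \ref{lem:mom} and \ref{lem:tight}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For $\varphi\in C([-1,1]^2)$ put
\[
D_\varphi=\mathrm{diag}\big(\varphi(\eps i-z_0)\big),\qquad\Delta_\varphi=\varphi T-TD_\varphi .
\]
For the coordinate functions we have $\Delta_{u_1}=-T_{(s-s_0)\bar h}$ and $\Delta_{u_2}=-T_{(t-t_0)\bar h}$. By \eqref{eq:toep}, Assumption \ref{asm:main}(i) is thus equivalent to
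\begin{equation}\label{eq:comm}
\|\Delta_\varphi\|_{S^4}=o(\|T\|_{S^4})
\end{equation}
for these two functions.

\begin{lem}[Localization]\label{lem:loc}
Assumption \ref{asm:main}(i) implies that $\|R\|_\op=o(\|R\|_{S^2})$ and
\begin{gather}
\|C-D_\sigma RD_\sigma\|_{S^2}=o(\|R\|_{S^2}),\label{eq:loc}\\
\sum_k|\eps k|^2r(k)^2=o(\rho^2).\label{eq:lag}
\end{gather}
\end{lem}

\begin{proof}
We have $\Delta_{\varphi\psi}=\varphi\Delta_\psi+\Delta_\varphi D_\psi$ and $\|\Delta_\varphi\|_{S^4}\le2\|\varphi\|_\infty\|T\|_{S^4}$. So the functions satisfying \eqref{eq:comm} form a closed unital algebra, which is all of $C([-1,1]^2)$ by the Weierstrass theorem. Substituting $\sigma T=TD_\sigma+\Delta_\sigma$ into $C$ and using H\"older's inequality for Schatten norms gives \eqref{eq:loc}.

With $f=(s-s_0)\bar h$ we have $\eps k_1r(k)=\langle f(\cdot+\eps k),\bar h\rangle-\langle\bar h(\cdot+\eps k),f\rangle$, and similarly for $k_2$. Hence \eqref{eq:cs} gives \eqref{eq:lag}. Splitting the sum at $|\eps k|=\delta$ and using the Cauchy--Schwarz inequality, we get
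\[
\|R\|_\op\le\sum_k|r(k)|\lesssim(\delta M+1)\rho+\delta^{-1}M\,o(\rho)
\]
for every $\delta>0$. This proves the remaining assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (b) implies (c).

\emph{Step 1: (a) implies (b).} By conditioning we may take $\sigma$ non-random. Write $\sigma_i=\sigma_{\eps i-z_0}$. We claim that \eqref{eq:cov} equals
\begin{equation}\label{eq:cov2}
\sum_k\frac{\gamma_p(r(k))}{\omega^2}\;\eps^2\sum_{\eps i\in A,\ \eps(i+k)\in B}\sigma_i^p\sigma_{i+k}^p+o(1).
\end{equation}
For $p=2$ the summands in \eqref{eq:cov} are $2C_{ij}^2$, so the claim follows from \eqref{eq:loc}. For $p\ne2$, Assumption \ref{asm:main}(ii) gives $\max_i|v_i-\sigma_i^2|\to0$. Then \eqref{eq:loc} gives $\|P-R\|_{S^2}=o(\|R\|_{S^2})$. Truncate the series \eqref{eq:gamma} and use $|x^l-y^l|\le l(|x|+|y|)|x-y|$ for $l\ge2$. This yields $\sum_{i,j}|\gamma_p(P_{ij})-\gamma_p(R_{ij})|=o(\|R\|_{S^2}^2)$, and the claim follows.

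By \eqref{eq:lag}, the probability measures $\omega^{-2}\sum_k\gamma_p(r(k))\delta_{\eps k}$ converge to $\delta_0$. So \eqref{eq:cov2} tends to $\int_{A\cap B}\sigma^{2p}_{x-z_0}\ud x$, and Lemma \ref{lem:gauss} gives \eqref{eq:clt}.

\emph{Step 2: A consequence of (c).} For $\sigma=1$, the centered variables $Z^{(n)}_{(1,1)}$ have variance $\asymp1$ and bounded fourth moments. Their limit laws are non-degenerate, so (c) forces $\lambda_n\asymp1$. By Lemma \ref{lem:mom}, the variances in (c) then converge for every $\sigma$. In view of \eqref{eq:gamma} and \eqref{eq:cov}, for every square $B$, all limit points of
\begin{equation}\label{eq:nec}
\|R\|_{S^2}^{-2}\sum_{\eps i,\,\eps j\in B}(v_iv_j)^{p/2-1}C_{ij}^2
\end{equation}
are comparable to $\int_B\sigma_{x-z_0}^{2p}\ud x$, \emph{with constants independent of $\sigma$ and $B$}.

\emph{Step 3: (c) implies (i).} Divide $(0,1]^2$ into $m^2$ equal squares $B$. Let $\Pi_B$ project onto the coordinates with $\eps i\in B$. Let $B^+$ be the square concentric with $B-z_0$ and of three times its side. For $\eta\in(0,1)$, choose $\sigma$ with $\eta\le\sigma^2\le1$, such that $\sigma^2=\eta$ on $B-z_0$ and $\sigma^2=1$ off $B^+$. Then $(v_iv_j)^{p/2-1}\ge\min(1,\eta^{p-2})$, and Step 2 gives
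\[
\limsup_n\frac{\|(1-\one_{B^+})T\Pi_B\|_{S^4}^4}{\|T\|_{S^4}^4}\le\limsup_n\frac{\|\Pi_BC\Pi_B\|^2_{S^2}}{\|R\|_{S^2}^2}\lesssim\eta^{p\wedge2}.
\]
The left side does not depend on $\eta$, so it vanishes. For a coordinate function $\varphi$, it follows that $\Delta_\varphi-\sum_B\one_{B^+}\Delta_\varphi\Pi_B$ has $S^4$-norm $o(\|T\|_{S^4})$.

Subtracting from $\varphi$ its value at the center of $B^+$ does not change $\Delta_\varphi$. Hence
\[
\|\one_{B^+}\Delta_\varphi\Pi_B\|_{S^4}\le\tfrac2m\|T\Pi_B\|_{S^4}.
\]
Split the squares into nine classes, within each of which the sets $B^+$ are disjoint. In one class these operators form an orthogonal direct sum, so the fourth powers of their norms add. Since $\sum_B\|T\Pi_B\|_{S^4}^4=\sum_B\|\Pi_BR\Pi_B\|_{S^2}^2\le\|T\|_{S^4}^4$, we obtain
\[
\|\Delta_\varphi\|_{S^4}\le\big(18/m+o(1)\big)\|T\|_{S^4}.
\]
As $m$ is arbitrary, \eqref{eq:comm} holds.

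\emph{Step 4: (c) implies (ii).} Let $p\ne2$ and let $\pi_n\to\pi$ along a subsequence. Put $v(x)=\int\sigma^2_{x-z}\pi(\ud z)$, so that $\max_i|v_i-v(\eps i)|\to0$. By Step 3 and Lemma \ref{lem:loc}, the quantity \eqref{eq:nec} tends to $\int_Bv(x)^{p-2}\sigma_{x-z_0}^4\ud x$. Shrinking $B$ to a point $x$ shows that $(v(x)/\sigma^2_{x-z_0})^{p-2}\asymp1$, uniformly in $\sigma$. For $\sigma_u^2=\eta+|u-x+z_0|^2$, the ratio in parentheses is $1+\eta^{-1}\int|z-z_0|^2\pi(\ud z)$. Letting $\eta\to0$ gives $\pi=\delta_{z_0}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $f$ supported in $[0,1+1/n]^2$ we have $[f]^2\le(2M+1)\|f\|^2$. Together with $[\bar h]\ge1$, this proves (1).

In case (2) the hypothesis of (1) holds, and the same bound gives $[\bar h\one_{\R^2\setminus E_n}]\to0$. The lattice translates of $\bar h\one_{E_n}$ are orthogonal, so \eqref{eq:cs} gives $\sum_{k\ne0}r_n(k)^2\to0$. Thus $\omega_n^2\to\gamma_p(1)$.

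In case (3), let $\Phi_n$ be the function with Fourier coefficients $r_n$. The functions $\Phi_n^2$ are uniformly integrable. Let $f=\psi\bar h$ with $\psi\in C_c^\infty$ and $\psi(z_0)=0$. Fourier inversion gives
\[
\|\check f(\theta)\|\lesssim\int|\hat\psi(\xi)|\,\Phi_n(\theta+\eps\xi)^{1/2}\ud\xi ,
\]
so the functions $\|\check f\|^4$ are uniformly integrable by Jensen's inequality. They tend to zero in measure because $\|f\|\to0$. Hence $[f]\to0$. The limit of $\omega_n$ follows from \eqref{eq:gamma}.
\end{proof}

\section{Volatility that depends on the noise}

We write $Z^{(n)}[\sigma]$ and $\Xi[\sigma]$ to display the volatility. For predictable $y$ and $q\ge2$, the Burkholder and Minkowski inequalities give
\begin{equation}\label{eq:bdg}
\Big\|\int y\,\ud W\Big\|_q^2\lesssim\int\|y_u\|_q^2\,\ud u .
\end{equation}

\subsection{Proof of Theorem \ref{thm:dep}}

\emph{Step 1: Finitely many realizations.} Suppose that an adapted $\sigma$ takes finitely many values $\varphi\in C([-1,1]^2)$. By the local property of stochastic integrals, $Z^{(n)}[\sigma]=Z^{(n)}[\varphi]$ almost surely on $\{\sigma=\varphi\}$. Since the convergence in Theorem \ref{thm:main} is $\F$-stable, \eqref{eq:clt} follows.

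\emph{Step 2: Approximation.} Put $m=1$ in case (1), and fix $K>1$. For $l\ge1$, take a continuous partition of unity on $[-1,1]^2$ whose $O(4^l)$ members are supported in squares of side $2^{1-l}$ contained in $[-1,1]^2$. For each square, form the Taylor polynomial of $\sigma$ of degree $m-1$ at the lower left corner. Truncate its coefficients to $[-K,K]$ and round them to multiples of $2^{-lm}$. Glue these polynomials with the partition of unity, and truncate the result to $[1/K,K]$. This gives an adapted volatility field $\sigma^l$ with $N_l$ possible values, where $\log N_l\lesssim l4^l$.

\emph{Step 3: Case (2).} On $\Omega_K=\{\sigma\ge1/K,\ \|\sigma\|_{C^m}\le K\}$ we have $\|\sigma^l-\sigma\|_\infty\lesssim2^{-lm}$. On this event, $Z^{(n)}[\sigma^{l+1}]-Z^{(n)}[\sigma^l]$ is one of at most $N_lN_{l+1}$ fields $Z^{(n)}[\varphi]-Z^{(n)}[\varphi']$ with non-random $\varphi,\varphi'$ and $\|\varphi-\varphi'\|_\infty\lesssim2^{-lm}$. The maximum of $N$ variables has $L^q$-norm at most $N^{1/q}$ times the largest of their norms. So Lemmas \ref{lem:mom} and \ref{lem:tight}, with $q=8\vee\log(N_lN_{l+1})$, give
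\[
\E\Big[\one_{\Omega_K}\sup\big|Z^{(n)}[\sigma^{l+1}]-Z^{(n)}[\sigma^l]\big|\Big]\lesssim(l4^l)^{4+p/2}\,2^{-lm(p\wedge1)} .
\]
This is summable in $l$. For fixed $n$, we have $Z^{(n)}[\sigma^l]\to Z^{(n)}[\sigma]$ in probability on $\Omega_K$. By the last estimate, this convergence is uniform in $n$. Also $\Xi[\sigma^l]\to\Xi[\sigma]$ uniformly, in probability on $\Omega_K$, by the maximal inequality for two-parameter martingales. Apply Step 1 to $\sigma^l$, then let $l\to\infty$ and $K\to\infty$.

\emph{Step 4: Case (1).} By locality we may assume $1/K\le\sigma\le K$. Then $\sup|\sigma^l-\sigma|\to0$ in every $L^q$. With $H=\sum_iw_ie_i\otimes e_i$, It\^o's formula gives
\[
\sum_iw_i\zeta_i=2\int\sigma_u\Big(\int_{\{y_2<u_2\}}H(u,y)\,\sigma_y\,W(\ud y)\Big)W(\ud u).
\]
The right side is bilinear in the two occurrences of $\sigma$. By \eqref{eq:bdg}, used twice, and \eqref{eq:schur}, replacing $\sigma$ by $\sigma^l$ changes it in $L^8$ by at most a constant times $\sup_u\|\sigma_u^l-\sigma_u\|_{16}\,\rho|w|$. Lemma \ref{lem:tight} gives an approximation uniform in $n$, and we conclude as in Step 3.\qed

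\subsection{Proof of Theorem \ref{thm:ito}}

Assumption \ref{asm:short} gives $\omega_n\asymp1$. It also implies Assumption \ref{asm:main}, since for $f=(s-s_0)\bar h$ or $f=t\bar h$,
\[
[f]^4\le\|f\|^2\sum_k|\langle f,f(\cdot+k/n)\rangle|\lesssim1/n .
\]
In the rest of this section, a random quantity is $O(x)$ if each of its $L^q$-norms is $\lesssim x$, uniformly in $n$, $i$ and $t$. Tameness is preserved by products, bounded deterministic factors and averaging. Real powers of a positive tame family are tame if its reciprocals are $O(1)$.

\emph{Step 1: Deterministic bounds.} Put
\[
\mu_i(t)=\int_{\{u_2>t\}}e_i^2,\qquad\nu_i=(1-\mu_i)\one_{\{\mu_i>0\}},\qquad\tilde e_i=\tilde h(i/n-\cdot),\qquad\bar e_i(t)=\int\tilde e_i(s,t)\,\ud s .
\]
Note that $\nu_i(t)\le\pi_n(\{z_2\ge i_2/n-t\})\one_{\{t<i_2/n\}}$. Assumption \ref{asm:short} therefore gives
\begin{equation}\label{eq:det}
\sum_i\nu_i(t)\lesssim n,\qquad\int\nu_i(t)\,\ud t\lesssim\frac1n,\qquad\Big\|\sum_i|w_i|\tilde e_i\Big\|\lesssim|w| .
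\end{equation}
Under the measure $e_i^2\,\ud u$, the variable $\mu_i(u_2)$ is uniform on $[0,1]$. Hence, for any Borel set $E$,
\begin{equation}\label{eq:tail}
\int_E\tilde e_i^2\lesssim\Big(\int_Ee_i^2\Big)^{p\wedge1}.
\end{equation}

\emph{Step 2: An It\^o decomposition.} Let
\[
X_i(t)=\int_{\{u_2\le t\}}e_i\sigma\,\ud W,\qquad v_i(t)=\int e_i^2\phi_t,\qquad a_i(t)=v_i(t)-\langle X_i\rangle_t=\int_{\{u_2>t\}}e_i^2\phi_t .
\]
By Jensen's inequality, $v_i(t)^{\pm1}$ and $(a_i(t)/\mu_i(t))^{\pm1}$ are tame. By the stochastic Fubini theorem, $v_i(\cdot)$ is a continuous semimartingale with drift $\beta_i(t)=\int e_i^2\beta(\cdot,t)$ and noise coefficient $\kappa_i(y)=\int e_i^2\kappa(\cdot,y)$. Both coefficients are $\mu_i$ times a tame variable.

The function $F(x,a)=\E|x+\sqrt aN|^p$ solves $\partial_aF=\frac12\partial_x^2F$. Its derivatives $F_l=\partial_x^lF$ extend continuously to $\{a=0,\ x\ne0\}$ and satisfy $|F_l(x,a)|\lesssim(|x|+\sqrt a)^{p-l}$. To see this, scale to $a=1$ and split $|x|^p$ into a compactly supported part and a smooth part. For $1\le l\le4$ define
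\[
G_i^l(t)=F_l(X_i(t),a_i(t))-F_l(0,v_i(t)),\qquad\hat G_i^l=\mu_i^{(l-p)_+/2}G_i^l=O(1),
\]
both being zero when $\mu_i(t)=0$. If $l$ is even and $\mu_i(t)\ge1/2$, then Taylor's formula and $X_i(t)=O(\nu_i^{1/2})$ give
\begin{equation}\label{eq:taylor}
G_i^l(t)=\tfrac12F_{l+2}(0,v_i(t))\big(X_i(t)^2-\langle X_i\rangle_t\big)+O(\nu_i(t)^2).
\end{equation}
In particular, $\hat G_i^l=O(\nu_i)$ for even $l$ and all $t$.

It\^o's formula for $F(X_i(t),a_i(t))-F(0,v_i(t))$ on $[-1,1]$ yields
\begin{equation}\label{eq:alos}
\zeta_i=\int G_i^1\,\ud X_i+\frac12\int G_i^2\,\ud v_i+\frac12\int G_i^3\,\ud\langle X_i,v_i\rangle+\frac18\int G_i^4\,\ud\langle v_i\rangle .
\end{equation}
More precisely, we apply it with $F(x,a+\delta)$ and let $\delta\downarrow0$; the bounds on $F_l$ and \eqref{eq:tail} justify dominated convergence. Counting powers of $\mu_i$, we may write \eqref{eq:alos} as
\begin{equation}\label{eq:alos2}
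\zeta_i=\int y_i\hat G_i^1\tilde e_i\,\ud W+\int y_i\hat G_i^2\,\ud W+\int\big(y_i\hat G_i^2+y_i\hat G_i^3\bar e_i+y_i\hat G_i^4\big)\ud t .
\end{equation}
Here each $y_i$ denotes a member of a fixed tame family, depending on the term and on the integration variable. By \eqref{eq:det} and the Cauchy--Schwarz inequality, $\int(\sum_i|w_i|\nu_i)^2\ud t\lesssim|w|^2$. So \eqref{eq:bdg} and \eqref{eq:det} give $\sum_iw_i\zeta_i=O(|w|)$, and Lemma \ref{lem:tight} proves tightness.

\emph{Step 3: Freezing the volatility.} Denote by $\xi_i(t)$, $\Gamma_i^l$, $\hat\Gamma_i^l$ the quantities $X_i(t)$, $G_i^l$, $\hat G_i^l$ for $\phi\equiv1$. Let $\sigma_i=\sigma_{i/n-z_0}$. We claim that for every $q$,
\begin{equation}\label{eq:freeze}
\sup_{i,t}\big\|\hat G_i^l(t)-\sigma_i^{p-l}\hat\Gamma_i^l(t)\big\|_q\to0 .
\end{equation}
It suffices to prove convergence in probability along sequences $(i,t)=(i_n,t_n)$ for which $\mu_i(t)>0$ converges to some $\mu$. If $\mu=1$, both terms tend to zero.

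If $\mu<1$, then $i_2/n-t\to0$. We have $\phi_t(u)-\sigma_u^2=O((u_2-t)_+^{1/2})$, the field $\sigma$ is uniformly continuous in $L^q$, and $\pi_n\to\delta_{z_0}$. Hence $v_i(t)-\sigma_i^2\to0$ and $a_i(t)-\sigma_i^2\mu_i(t)\to0$. Also $X_i(t)-\sigma_i\xi_i(t)\to0$: replace $\sigma_i$ by the value of $\sigma$ a time $\delta$ earlier, use the isometry from that time on, and let $\delta\to0$. The limit of $(\xi_i(t),\mu_i(t))$ in law avoids $(0,0)$ almost surely. So the continuity and homogeneity of $F_l$ prove \eqref{eq:freeze}.

\emph{Step 4: Decorrelation.} For any tame family $\mathcal Y$,
\begin{equation}\label{eq:dec}
\epsilon(L):=\limsup_n\ \sup\big|\E[y\,U_i(t)U'_j(t)]\big|\longrightarrow0\quad\text{as }L\to\infty,
\end{equation}
where the supremum is over $t$, $y\in\mathcal Y$, $|i-j|>L$ and $U,U'\in\{\hat G^l,\hat\Gamma^l\}$.

By \eqref{eq:freeze} and compactness, it is enough to take $U=U'=\hat\Gamma^l$, a fixed $y$, and a sequence along which $n\to\infty$, $|i-j|\to\infty$, and $\mu_i(t),\mu_j(t)$ converge. The first moment bound in Assumption \ref{asm:short} gives $\langle|e_i|,|e_j|\rangle\to0$. It also shows that the kernels of $\xi_i(t)$ and $\xi_j(t)$ tend weakly to zero. Thus $y$, $\xi_i(t)$ and $\xi_j(t)$ are asymptotically independent. The variables $\hat\Gamma_i^l(t)$ are centered, by the semigroup property of the heat equation. Continuous mapping and uniform integrability now give \eqref{eq:dec}.

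\emph{Step 5: The remainder terms.} We show that all terms of \eqref{eq:alos2} but the first contribute $o(n)$ in $L^2$ when summed over any subset of $\Lambda$. The indicator of the subset can be absorbed into $y_i$.

Since $\bar e_i$ does not depend on $i_1$, \eqref{eq:dec} gives $\|\sum_iy_i\hat G_i^3\bar e_i\|_2=o(1)\sum_i\bar e_i$, uniformly in $t$. Moreover $\int\sum_i\bar e_i\,\ud t\lesssim n$ by \eqref{eq:det}. It remains to show that
\begin{equation}\label{eq:even}
\sup_t\Big\|\sum_iy_i\hat G_i^l(t)\Big\|_2=o(n),\qquad l=2,4,
\end{equation}
uniformly over $y_i$ in a tame family.

Fix $\eta\in(0,1/2)$. There are $O(n/\eta)$ indices with $\nu_i(t)>\eta$, and they contribute $o(n)$ by \eqref{eq:dec}. For the other indices with $\mu_i(t)>0$, use \eqref{eq:taylor} and replace the resulting tame coefficients by elements of a finite $\eta$-net in $L^4$. By \eqref{eq:det}, this causes an error $\lesssim\eta n$ in $L^2$. We are left with a bounded number of fixed random variables, each multiplying a sum over a deterministic set $S$ of indices. By It\^o's formula, \eqref{eq:bdg} and \eqref{eq:det}, such a sum satisfies
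\[
\Big\|\sum_{i\in S}\big(X_i(t)^2-\langle X_i\rangle_t\big)\Big\|_4^2\lesssim\sum_{i,j\in S}\Big(\int_{\{u_2\le t\}}e_ie_j\Big)^2\le\sum_{i,j}\sqrt{\nu_i\nu_j}\,\langle\tilde e_i,\tilde e_j\rangle\lesssim n .
\]
This proves \eqref{eq:even}.

\emph{Step 6: The main term.} Divide $(0,1]^2$ into squares $B$ of side $\delta$, with lower left corners $x_B$. Let $\sigma_B$ be the value of $\sigma$ at $x_B-z_0-(0,\delta)$, and let $t_B$ be the time coordinate of that point. For $i/n\in B$ put
\[
J_i=\int\big(G_i^1(u_2)\sigma_u-\one_{\{u_2>t_B\}}\sigma_B^p\Gamma_i^1(u_2)\big)e_i(u)\,W(\ud u).
\]
By \eqref{eq:freeze} and \eqref{eq:tail}, $\limsup_n\max_i\|J_i\|_2$ tends to zero with $\delta$. By the isometry and \eqref{eq:dec}, we have $|\E[J_iJ_j]|\lesssim(\epsilon(L)+o(1))\langle\tilde e_i,\tilde e_j\rangle$ for $|i-j|>L$, with $\epsilon(L)$ independent of $\delta$. Letting $n\to\infty$, $\delta\to0$ and $L\to\infty$ in turn, we get for any rectangle $A$
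\[
\lim_{\delta\to0}\limsup_n\frac1n\Big\|\sum_{i/n\in A}J_i\Big\|_2=0 .
\]
For $\phi\equiv1$, formula \eqref{eq:alos} reads $|\xi_i(1)|^p-m_p=\int\Gamma_i^1e_i\,\ud W$. The parts of these integrals before $t_B$ sum to $o(n)$, by \eqref{eq:det} and because $\Gamma_i^1(t)\to0$ in $L^2$ uniformly for $t\le t_B$.

Together with Step 5, this shows that $Z^{(n)}(A)-\sum_B\sigma_B^pZ^{(n)}[1](A\cap B)$ tends to zero in probability as $n\to\infty$ and then $\delta\to0$. By Theorem \ref{thm:main}, the sums over $B$ converge stably, jointly for finitely many $A$, to $\sum_B\sigma_B^pW^\perp((A\cap B)-z_0)$. These tend to $\Xi(A)$ as $\delta\to0$.\qed

\subsection{Proof of Proposition \ref{prop:counter}}

Here $h_n=d_n\otimes d_n$, where $d_n(t)=1-t$ on $[0,1/n)$ and $|d_n|\le1/n$ on $[1/n,1+1/n]$. Thus each marginal of $\pi_n$ has mass $1-O(1/n)$ on the first interval of length $1/n$, and mass $O(n^{-2})$ on each of the other $n$ intervals. This gives the first moment bound in Assumption \ref{asm:short}. The second bound follows from the general inequality
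\begin{equation}\label{eq:cells}
\sum_k\langle\tilde h,\tilde h(\cdot+k/n)\rangle\le\Big(\sum_Q\|\tilde h\one_Q\|\Big)^2,
\end{equation}
where $Q$ runs over the cells of the lattice $\Z^2/n$.

\emph{Construction.} Let $\chi\not\equiv0$ be smooth, with values in $[0,1]$ and compact support in $(0,1)\times(3/4,1)$. For $i\in\{1,\dots,n\}^2$ let $Q_i=i/n-[0,1/n)^2$. Let $N_i\sim N(0,1/2)$ be $n$ times the noise of the earlier half of $Q_i$. Put
\[
\Gamma(x)=F_2(x,\tfrac12)-F_2(0,1),\qquad\eta_i=\operatorname{sgn}\Gamma(N_i),\qquad\psi_n(u)=\sum_i\eta_i\,\chi\big(nu-i+(1,1)\big).
\]
As $F(x,1/2)\sim|x|^p$ at infinity and $p\ne2$, the function $F(\cdot,1/2)$ is not a polynomial of degree at most two. Hence $\E|\Gamma(N_i)|>0$. Define
\[
\sigma^2=1+\sum_{m\ge3}\frac{\log n_m}{n_m}\,\psi_{n_m},\qquad n_m=2^{m!}.
\]
This field is adapted. Since $|\psi_n|\le1$ and $|\nabla\psi_n|\lesssim n$, it has the stated bounds and regularity.

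\emph{The bias.} Take $n=n_m$. For large $m$, the terms of the series beyond the $m$-th sum to at most $n^{-m}$. Deleting them changes $\sum_i\zeta_i$ by $o(1)$ in $L^2$, so we do this.

Let $S$ be one plus the terms before the $m$-th; then $|\partial_tS|=o(\log n)$. Let $\vartheta$ be smooth and non-decreasing, equal to $0$ up to $1/2$ and to $1$ from $3/4$ on. We apply \eqref{eq:alos} with $\kappa=0$ and
\[
\phi_t(u)=S(u_1,t\wedge u_2)+\frac{\log n}n\,\psi_n(u)\,\vartheta\big(nt-\lceil nu_2\rceil+1\big).
\]
The bounds on $\hat G_i^l$ use only $1/2\le\phi\le3/2$, and $|\beta_i|\lesssim\mu_i\log n$. Therefore \eqref{eq:det} gives
\begin{equation}\label{eq:bias}
\sum_i\zeta_i=O(n)+\frac12\sum_i\int G_i^2\beta_i\,\ud t=O(n\log n).
\end{equation}

The term $S$ contributes $o(n\log n)$ to the last sum. The second term of $\phi$ contributes $O(n^{-2}\log n)$ to $\beta_i(t)$ before the time interval of $Q_i$. Within that interval it contributes
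\[
\log n\;\vartheta'(\tau)\Big(\eta_i\int\chi+o(1)\Big),\qquad\tau=nt-i_2+1 .
\]
Let $\bar\sigma_i$ be the value of $\sigma$ at the lower left corner of $Q_i$. It is independent of the Brownian motion $B_\tau=nW(Q_i\cap\{u_2\le t\})$. The isometry and the H\"older continuity of $\sigma$ give $X_i(t)=\bar\sigma_iB_\tau+o(1)$, $a_i(t)=\bar\sigma_i^2(1-\tau)+o(1)$ and $v_i(t)=\bar\sigma_i^2+o(1)$. Thus, in $L^2$ and uniformly in $i$ and $\tau\in[1/2,3/4]$,
\[
G_i^2(t)=\bar\sigma_i^{p-2}\big(F_2(B_\tau,1-\tau)-F_2(0,1)\big)+o(1).
\]
The expression in parentheses is a martingale in $\tau$, equal to $\Gamma(N_i)$ at $\tau=1/2$. So
\[
\E[\eta_iG_i^2(t)]=\E[\bar\sigma_i^{p-2}]\;\E|\Gamma(N_i)|+o(1),
\]
and hence $\E\sum_i\zeta_i\gtrsim n\log n$. By \eqref{eq:bias} and the Paley--Zygmund inequality, there is $c>0$ such that $\mathbf P[|Z^{(n_m)}_{(1,1)}|>c\log n_m]\ge c$ for all large $m$.\qed

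\section{Asymptotics of the weight functions}

Put $d=1/n$. Because $\ell(1-)=0$, the function $f$ is Lipschitz on $[t,\infty)$ with constant $\lesssim t^{-1-\alpha}$, for every $t>0$.

\subsection{Proof of Proposition \ref{prop:sing}}

On $(0,d)^2$ we have $h=g$, and on $(0,2d)^2$ the function $h$ is a signed sum of four translates of $g\one_{(0,2d)^2}$. So $\int_{(0,2d)^2}h^2\asymp d^{2-2\alpha}$.

By symmetry it remains to consider $s>2d$ and $0<t<s$. Here $h=f(s)-f(s-d)$ for $t<d$, and $h=0$ for $d<t<s-d$. For $t>s-d$, the value of $h$ is a sum of two differences of values of $f$ on $[s-d,s]$. In all cases $|h|\lesssim d\,s^{-1-\alpha}$.

It follows that $c_n\asymp d^{2-2\alpha}$. Outside $(0,2d)^2$, the function $\bar h$ is carried by a bounded number of lattice cells at each distance $jd$, $j\le 2n$, from the origin, and $|\bar h|\lesssim nj^{-1-\alpha}$ on them. Therefore
\[
\int|z|^2\,\ud\pi_n\lesssim n^{-2}\sum_{j\le2n}j^{-2\alpha}=o(1/n),\qquad\int|z|\,\ud\pi_n\lesssim1/n .
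\]
The first bound and Corollary \ref{cor}(1) give Assumption \ref{asm:main} for every $(k_n)$.

The values of $h$ on $(0,d)^2$ show that $\pi_n(\R\times[0,t])\gtrsim\min(nt,1)$. Since $\int_0^1x^{-(1-p)_+}\ud x<\infty$, we get $\|\tilde h\one_Q\|\lesssim j^{-1-\alpha}$ on the cells above. The four cells at the origin are covered by \eqref{eq:tail}, which holds for any $g$. Now \eqref{eq:cells} gives Assumption \ref{asm:short}.

Finally, $n^{-\alpha}h_n(z/n)\to\ell(0+)h_0(z)$ almost everywhere. These functions are dominated by a fixed function whose $L^2$-norms over unit cells are summable. For $k_n=1$, dominated convergence gives $r_n\to r^{g_0}$ in $\ell^1$, hence in $\ell^2$.\qed

\subsection{Proof of Proposition \ref{prop:cone}}

Measure the argument of $h$ from $z_0$. For $t>2d$ we have $h=h^++h^-$, where
\begin{equation}\label{eq:strips}
\begin{aligned}
h^+&=f(t-d)\one_{(-1/2,1/2)}(x_+)-f(t)\one_{(0,1)}(x_+),\\
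h^-&=f(t)\one_{(0,1)}(x_-)-f(t-d)\one_{(1/2,3/2)}(x_-),
\end{aligned}
\qquad x_\pm=\frac{s\mp t/2}d .
\end{equation}
Set $h^\pm=0$ for $t\le2d$, and $h^0=h\one_{\{t\le2d\}}$. Then $|h^\pm|\lesssim t^{-\alpha}$, while $h^0$ is supported within $O(d)$ of the apex and $\|h^0\|^2\asymp d^{2-2\alpha}$. Thus $c_n\asymp d^{2-2\alpha}$ and $\pi_n\to\delta_{z_0}$.

For $a,b\in\{0,+,-\}$ and $k\in\Z^2$ let $I_{ab}(k)=c_n^{-1}\langle|h^a|,|h^b|(\cdot+dk)\rangle$. Integration along a strip gives
\begin{equation}\label{eq:par}
I_{\pm\pm}(k)\lesssim(1+|k_2|)^{1-2\alpha}\,\one_{\{|k_1\mp k_2/2|\le2\}} .
\end{equation}
For each of the other seven pairs,
\begin{equation}\label{eq:cross}
I_{ab}(k)\lesssim(1+|k_1+k_2/2|)^{-\alpha}(1+|k_1-k_2/2|)^{-\alpha}.
\end{equation}
Indeed, two transversal strips overlap in a set of diameter $O(d)$, at heights $d|k_1\pm k_2/2|+O(d)$ above their apexes. A pair containing $h^0$ contributes only if one of $|k_1\pm k_2/2|$ is bounded, and then the Cauchy--Schwarz inequality gives \eqref{eq:cross}. The right side of \eqref{eq:cross} is square summable.

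Next, \eqref{eq:strips} and \eqref{eq:cross} give, for $j\ge2$,
\[
\langle\bar h,\bar h(\cdot+d(j,2j))\rangle=\frac d{c_n}\int f(t)f(t+2jd)\,\ud t+O(j^{-\alpha}).
\]
As $\tau\downarrow0$, the integral $\int f(t)f(t+\tau)\ud t$ is asymptotic to a positive multiple of $\tau^{1-2\alpha}$. Hence there are $j_0,\tau_0>0$ such that
\begin{equation}\label{eq:low}
\langle\bar h,\bar h(\cdot+d(j,2j))\rangle\gtrsim j^{1-2\alpha},\qquad j_0\le j\le\tau_0n .
\end{equation}
Evaluating \eqref{eq:par}--\eqref{eq:low} at multiples of $k_n$, we obtain
\begin{equation}\label{eq:rho}
\rho^2\asymp1+\sum_{j\le1/\eps}(k_nj)^{2-4\alpha}.
\end{equation}

(1) Put $\Theta_n=\eps^{-1}n^{2-4\alpha}$. The functions $sh^\pm$ and $th^\pm$ are bounded. Their autocorrelations are therefore $O(d)$, and vanish at all but $O(1/\eps)$ lags in $\eps\Z^2$. Consequently,
\[
[s\bar h]^4+[t\bar h]^4\lesssim d^4+\Theta_n .
\]
This proves Assumption \ref{asm:main} when $\Theta_n\to0$, which is automatic for $\alpha>3/4$. For $\alpha=3/4$ it holds because $\Theta_n=1/k_n$ and $\rho^2\gtrsim k_n^{-1}\log(1/\eps)$. For $\alpha<3/4$ we have $\rho^2\asymp1+\Theta_n$, while \eqref{eq:low} gives $\sum_k|\eps k|^2r(k)^2\gtrsim\Theta_n$. So the necessary condition \eqref{eq:lag} forces $\Theta_n\to0$.

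(2) By dominated convergence, $n^{-\alpha}h_n(\cdot/n)\to\ell(0+)h_0$ in $L^2$. Hence $r_n\to r^{g_0}$ pointwise. For $\alpha>3/4$, the bounds \eqref{eq:par} and \eqref{eq:cross} provide a square summable majorant. The assertion for $\alpha=3/4$ is \eqref{eq:rho}.

(3) We have $\|R\|_\op\le\sum_k|r(k)|\lesssim n^{2-2\alpha}$ and $\|R\|_{S^2}\asymp n^{5/2-2\alpha}\asymp n^{1/2}/c_n$. By Lemma \ref{lem:gauss}, it is enough to find, for non-random $\sigma$, the limit of
\[
\frac{c_n^2}{n}\sum_{di\in A,\ d(i+k)\in B}(v_iv_{i+k})^{p/2}\gamma_p(P_{i,i+k}).
\]
Any bounded set of lags contributes $O(n^2)=o(n/c_n^2)$ to the sum, and $P_{i,i+k}\to0$ uniformly as $|k|\to\infty$. So we may replace the summand by $\frac12p^2m_p^2(v_iv_{i+k})^{p/2-1}C_{i,i+k}^2$.

Split $C$ according to the nine pairs $(a,b)$. By \eqref{eq:cross}, only $C^{++}$ and $C^{--}$ matter, and they share only finitely many lags. Let $di-z_0\to x$ and $dk_2\to\tau\ne0$, with $k_1\mp k_2/2=j$ fixed. Then \eqref{eq:strips} gives
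\[
nc_nC^{\pm\pm}_{i,i+k}\longrightarrow\varpi(j)\,K_{(\pm1/2,1)}(x,\tau),
\]
where $\varpi$ is the autocorrelation function of $\one_{(0,1/2)}-\one_{(1,3/2)}$.

On $\frac12\Z$, the only non-zero values of $\varpi$ are $\varpi(0)=1$ and $\varpi(\pm1)=-1/2$. Hence the sum of $\varpi(j)^2$ over $k_1$ is $3/2$ for even $k_2$ and $0$ for odd $k_2$, with average $3/4$. By \eqref{eq:par}, $(nc_nC^{\pm\pm}_{i,i+k})^2\lesssim(d+d|k_2|)^{2-4\alpha}$, and $|\tau|^{2-4\alpha}$ is locally integrable. The Riemann sums in $(x,\tau)$ therefore converge to the stated covariance.\qed

\end{document}
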